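\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\median}{mid}

\title{Inexact Sequential Quadratic Optimization with Residual-Based Penalty Parameter Updates:\\ Degenerate Constraints and Optimal Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
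\maketitle

\begin{abstract}
This paper concerns penalty methods of sequential quadratic optimization (SQP) type that solve one quadratic subproblem inexactly per iteration and adjust the penalty parameter during that solve. The convergence theorem of Burke, Curtis, Wang, and Wang for such a method guarantees stationarity only under the Mangasarian--Fromovitz constraint qualification, and gives no rate. We propose a different updating strategy for which a local error bound suffices, and we show that the original strategy can fail even for linear constraints. With no constraint qualification, the new method finds an unscaled $\epsilon$-KKT point or an $\epsilon$-infeasible stationary point in $O(\epsilon^{-3})$ evaluations. If the constraint violation has \L ojasiewicz exponent $p\in[0,1]$, it finds an $\epsilon$-KKT point in $O(\epsilon^{-2-p})$ evaluations, without knowing $p$ or $\epsilon$. Finally, we prove that no deterministic method can improve the order of any of these bounds.
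\end{abstract}

\section{Introduction}\label{sec.intro}

In this paper, we study sequential quadratic optimization (SQP) methods for nonlinear optimization problems whose constraints may be degenerate or infeasible. For large problems, one would like each iteration to require only an inexact solution of a single quadratic subproblem (QP). Burke, Curtis, Wang, and Wang \cite{BCWW} achieved this by updating a penalty parameter $\rho$, the weight on the objective, inside the QP solver. Their main result \cite[\S4]{BCWW} lists three outcomes. Either $\rho$ has a positive limit and each limit point is a KKT point or an infeasible stationary point; or $\rho\to0$ and all limit points are infeasible stationary; or $\rho\to0$, all limit points are feasible, and the Mangasarian--Fromovitz constraint qualification (MFCQ) fails at the limit points of the iterates at which $\rho$ is reduced. The third outcome carries no information about the objective, and no rate is given.

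More is now known for other methods. For safeguarded augmented Lagrangian methods, Andreani, Haeser, Prado, and Secchin \cite{AHPS} identify the local error bound as the weakest constraint qualification that keeps the multiplier estimates bounded; see also \cite{KK}. These results are asymptotic, and each iteration requires an approximate stationary point of a nonlinear subproblem. Under a uniform condition of the same kind, Zuo, Lin, Liu, and Xu \cite{ZLLX} find an $\epsilon$-KKT point in $O(\epsilon^{-2})$ evaluations. This matches the lower bound for unconstrained problems \cite{CDHS}.

Without such regularity, the order $\epsilon^{-2}$ is available when the KKT residual is scaled by the size of the multipliers \cite{CGT14}, and otherwise the known bounds are larger. They include $O(\epsilon^{-5})$ for an exact penalty method \cite{CGT11}, $O(\epsilon^{-8})$ with a different feasibility measure \cite{DGO}, and $O(\epsilon^{-4}\log\epsilon^{-1})$ for a quadratic penalty method with a nearly feasible start \cite{GG}. For an SQP method with two subproblems per iteration, Facchinei, Kungurtsev, Lampariello, and Scutari \cite{FKLS} obtain $O(\epsilon^{-4})$, or $O(\epsilon^{-3})$ from a feasible start, for a notion of stationarity that admits Fritz John points. The two-phase method of Birgin et al.\ \cite{BGMST} needs between $O(\epsilon^{-3})$ and $O(\epsilon^{-5})$ evaluations, depending on the guarantee required in degenerate cases. The termination tests in these papers differ. To our knowledge, no lower bound of order larger than $\epsilon^{-2}$ has been proved for this problem, so it was not known whether degeneracy has to cost anything in the exponent.

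We determine this cost exactly for deterministic methods. The contributions of the paper are as follows.
\begin{itemize}
\item We replace the updating rules of \cite{BCWW} by one test, still applied within a single inexact QP solve. In the resulting convergence theorem (Theorem~\ref{thm.global}), the local error bound replaces the MFCQ, the first outcome yields only KKT points, and the third yields limits of approximate KKT points. Theorem~\ref{thm.all} extends the stationarity guarantees to all limit points under a \L ojasiewicz inequality. A change of rule is necessary (Proposition~\ref{prop.fail}).
\item We prove a bound of $O(\epsilon^{-3})$ evaluations from an arbitrary starting point with no constraint qualification. The bound improves to $O(\epsilon^{-2-p})$ when the constraint violation has \L ojasiewicz exponent $p$ (Theorem~\ref{thm.upper}).
\item We prove matching lower bounds for every $p\in[0,1]$ (Theorem~\ref{thm.lower}). The order $\epsilon^{-2}$ for $p=0$ is the known regular case. We believe the optimal order to be new for every $p>0$, and for the problem with no regularity assumption.
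\end{itemize}

\subsection{Organization}
The framework and the notions of stationarity are set up in \S\ref{sec.framework}, and the updating strategy in \S\ref{sec.update}. Global convergence is proved in \S\ref{sec.algorithm}. Upper and lower complexity bounds are proved in \S\ref{sec.complexity}, and \S\ref{sec.conclusion} discusses the scope of the results.

\subsection{Notation}
The Euclidean norm is $\|\cdot\|$, and $\bB$ is its closed unit ball. We write $(a)_+:=\max\{a,0\}$, and $\median\{a,b,c\}$ for the median of three numbers. A convex set $X$ has indicator function $\delta(\cdot|X)$ and support function $\delta^*(\cdot|X)$. Iteration numbers are superscripts on vectors and subscripts on scalars.

\section{The Penalty-SQP Framework}\label{sec.framework}

Let $f:\R^n\to\R$ and $c:\R^n\to\R^m$ be continuously differentiable, let $A(x)$ be the Jacobian of $c$, and let $\Ical:=\{\bar m+1,\dots,m\}$. The problem of interest is
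\begin{equation}\tag{NLP}\label{nlp}
\min_{x\in\R^n}\ f(x)\quad\text{s.t.}\quad c_i(x)=0\ \ (1\le i\le\bar m),\qquad c_i(x)\le0\ \ (i\in\Ical).
\end{equation}
Its feasible set is denoted by $\mathcal F$. With $\Lambda:=[-1,1]^{\bar m}\times[0,1]^{m-\bar m}$, the constraint violation and the penalty function are
\[
v(x):=\sum_{i=1}^{\bar m}|c_i(x)|+\sum_{i\in\Ical}(c_i(x))_+=\max_{\lambda\in\Lambda}\ip{\lambda}{c(x)}\quad\text{and}\quad\phi(x,\rho):=\rho f(x)+v(x).
\]
We put $\hat v(x):=\min\{v(x),1\}$ and, for $\lambda\in\Lambda$,
\begin{equation}\label{eq.chi}
\chi(x,\lambda):=v(x)-\ip{\lambda}{c(x)}\ \ge\ \sum_{i\in\Ical}\lambda_i(-c_i(x))_+\ \ge\ 0.
\end{equation}
The Clarke and limiting subdifferentials of $v$ both equal
\[
\partial v(x)=\{A(x)^T\lambda:\lambda\in\Lambda,\ \chi(x,\lambda)=0\}.
\]
A point $x$ is \emph{infeasible stationary} if $v(x)>0$ and $0\in\partial v(x)$.

\begin{definition}\label{def.kkt}
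Let $\epsilon\in(0,1)$. A point $x$ is an \emph{$\epsilon$-KKT point} if, for some $y\in\R^m$ with $y_i\ge0$ for all $i\in\Ical$,
\[
\|\nabla f(x)+A(x)^Ty\|\le\epsilon,\qquad v(x)\le\epsilon,\qquad\sum_{i\in\Ical}y_i(-c_i(x))_+\le\epsilon.
\]
It is \emph{$\epsilon$-infeasible stationary} if $v(x)>\epsilon$ and some $\lambda\in\Lambda$ has $\|A(x)^T\lambda\|\le\epsilon$ and $\chi(x,\lambda)\le\epsilon^2$. An \emph{asymptotic KKT point} is a limit of $\epsilon_j$-KKT points with $\epsilon_j\to0$.
\end{definition}

These tolerances are not scaled by $\|y\|$. An asymptotic KKT point satisfies the AKKT condition of \cite{AHM}. It is therefore a KKT point under the cone-continuity property, a constraint qualification weaker than the MFCQ \cite{AMRS}.

\begin{definition}
The \emph{error bound} holds at $x^*\in\mathcal F$ with constant $\kappa>0$ if $\dist(x,\mathcal F)\le\kappa v(x)$ for all $x$ near $x^*$.
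\end{definition}

The error bound is implied by the MFCQ \cite{Rob}, and it always holds for linear constraints \cite{Hof}.

We use the subproblem of \cite{BCWW}. Fix a closed convex set $X\supseteq R\bB$ with $R>0$; it may be a trust region or all of $\R^n$. At an iterate $x$, with a symmetric Hessian approximation $H_\rho$, let
\begin{align*}
l(d,\rho;x)&:=\rho\ip{\nabla f(x)}{d}+\max_{\lambda\in\Lambda}\ip{\lambda}{c(x)+A(x)d},\\
J(d,\rho;x)&:=l(d,\rho;x)+\tfrac12\ip{d}{H_\rho d}+\delta(d|X).
\end{align*}
Both models equal $v(x)$ at $d=0$, so their reductions are $\Delta l:=v(x)-l$ and $\Delta J:=v(x)-J$. An iteration minimizes $J$ inexactly, possibly lowering $\rho$ along the way, and then performs a line search on $\phi(\cdot,\rho)$. We normalize $\rho\le1$ throughout.

\section{A Residual-Based Penalty Parameter Updating Strategy}\label{sec.update}

In this section, the iterate $x$ and a margin $\omega>0$ are fixed. We drop $x$ from the notation and write $g:=\nabla f(x)$.

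\subsection{Preliminaries}

For $\lambda\in\Lambda$ and $u\in\R^n$, put $w:=\rho g+A^T\lambda$. The dual objective of the subproblem is
\[
D(\lambda,u,\rho):=\ip{\lambda}{c}-\tfrac12\ip{w+u}{H_\rho^{-1}(w+u)}-\delta^*(u|X),
\]
and $D(\lambda,u,\rho)\le J(d,\rho)$ by weak duality. Each step of the QP solver produces an \emph{estimate} $(d,\lambda,u)$ for the current value of $\rho$. The following assumption is in force for the rest of the paper.

\begin{assumption}\label{ass.qp}
There are constants $0<\underline\mu\le\overline\mu$ such that the following hold for every subproblem.
\begin{enumerate}
\item[(i)] $\underline\mu I\preceq H_\rho\preceq\overline\mu I$ for every value of $\rho$ encountered.
\item[(ii)] Every estimate has $\lambda\in\Lambda$, $\delta^*(u|X)<\infty$, and $\Delta J(d,\rho)\ge0$.
\item[(iii)] If the solver runs indefinitely with $\rho$ eventually fixed, then $J(d,\rho)-D(\lambda,u,\rho)\to0$.
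\end{enumerate}
\end{assumption}

The last condition in (ii) can always be met by substituting $d=0$, and (iii) says that the solver converges. To each estimate we attach the computable quantities
\begin{equation}\label{eq.r}
E:=v-D(\lambda,u,\rho)\qquad\text{and}\qquad r:=\frac{\max\{\|w\|,\sqrt{E+\omega}\}}{\rho}.
\end{equation}
The division by $\rho$ makes $r$ a residual for \eqref{nlp} itself, as the next lemma shows.

\begin{lemma}\label{lem.r}
Let $\kappa_1:=\min\{1,(\sqrt{2\overline\mu}+1/R)^{-2}\}$. Every estimate satisfies the following.
\begin{enumerate}
\item[(i)] $\|\rho g+A^T\lambda\|\le\rho r$ and $\chi(x,\lambda)<\rho^2r^2$.
\item[(ii)] If $\max\{r,v\}\le\epsilon<1$, then $x$ is an $\epsilon$-KKT point with $y=\lambda/\rho$.
\item[(iii)] $E+\omega\ge\kappa_1\min\{\rho r,1\}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\[
E=\chi(x,\lambda)+\tfrac12\ip{w+u}{H_\rho^{-1}(w+u)}+\delta^*(u|X)\ge\chi(x,\lambda)+\frac{\|w+u\|^2}{2\overline\mu}+R\|u\|.
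\]
Since $\omega>0$, this gives (i). Part (ii) follows from (i), \eqref{eq.chi}, and $\rho\le1$. Part (iii) is clear if $E>1$. If $E\le1$, then $\|w\|\le\|w+u\|+\|u\|\le\sqrt{2\overline\mu E}+E/R\le\sqrt{E/\kappa_1}$, so $\kappa_1\rho^2r^2\le E+\omega$.
\end{proof}

\subsection{Updating the penalty parameter}

For a fixed $\beta_\phi\in(0,1)$, we retain from \cite{BCWW} the accuracy test
\begin{equation}\tag{R$\phi$}\label{Rphi}
\Delta J(d,\rho)+\omega\ge\beta_\phi(E+\omega).
\end{equation}
We discard the feasibility test, the complementarity test, and the posterior update of that paper. Instead, $\rho$ is reduced when the residual has fallen below the constraint violation. With $\theta_\rho\in(0,1)$, our \emph{r}esidual \emph{u}pdating \emph{st}rategy is
\begin{equation}\tag{RUST}\label{rust}
\boxed{\begin{aligned}
&\text{After each estimate:}\\
&\quad\bullet\ \text{if $r\le\hat v$, then set $\rho\gets\theta_\rho\rho$ and continue the solve;}\\
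&\quad\bullet\ \text{else if \eqref{Rphi} holds, then end the solve;}\\
&\quad\bullet\ \text{else continue the solve with the same $\rho$.}
\end{aligned}}
\end{equation}
Comparing a measure of stationarity with the constraint violation is an old idea; see, e.g., Yuan \cite{Yuan}. The closest rule that we know is the feasibility-aware tolerance of Goyens and Grapiglia \cite{GG} for the nonlinear subproblems of the quadratic penalty method. Here the comparison is made inside a QP solve, using only a dual estimate.

\subsection{Finite termination for a single subproblem}

\begin{theorem}\label{thm.finite}
A solve governed by \eqref{rust} ends after finitely many estimates. The last estimate satisfies \eqref{Rphi} and $r>\hat v$. Every estimate that triggers a reduction satisfies $\rho\hat v\ge\sqrt\omega$, and in particular $v>0$.
\end{theorem}
\begin{proof}
At a reduction, $\sqrt\omega\le\rho r\le\rho\hat v\le\rho$, so there are finitely many reductions. If the solve did not end, then Assumption~\ref{ass.qp}(iii) would eventually give $E-\Delta J=J-D\le(1-\beta_\phi)\omega$. Since $E\ge0$, this implies \eqref{Rphi}, a contradiction. The claim about the last estimate is read off from \eqref{rust}.
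\end{proof}

\section{The Complete Penalty-SQP Algorithm}\label{sec.algorithm}

The complete method is Algorithm~\ref{alg}. Its subproblem, line search, and margins are those of \cite{BCWW}. It takes no tolerance and no problem constant as input.

\begin{algorithm}[ht]
\caption{Penalty-SQP with Residual-Based Updates}\label{alg}
\begin{algorithmic}[1]
\Require $\gamma,\theta_\rho,\theta_\alpha,\theta_\omega,\beta_\phi\in(0,1)$, $\rho_{-1}\in(0,1]$, $\omega_0>0$, and $x^0\in\R^n$
\For{$k=0,1,2,\dots$}
\State Run the QP solver at $x^k$ under \eqref{rust}, with $\omega=\omega_k$ and initial value $\rho=\rho_{k-1}$.
\State Let $d^k,\lambda^k,\rho_k,r_k$ be the final values, and set $\Delta l_k\gets\Delta l(d^k,\rho_k;x^k)$.
\State Backtrack through $1,\gamma,\gamma^2,\dots$ to the first $\alpha_k$ with
\[\phi(x^k+\alpha_kd^k,\rho_k)\le\phi(x^k,\rho_k)-\theta_\alpha\alpha_k\Delta l_k.\]
\State Set $x^{k+1}\gets x^k+\alpha_kd^k$ and pick $\omega_{k+1}\in(0,\theta_\omega\omega_k]$.
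\EndFor
\end{algorithmic}
\end{algorithm}

Our assumption on the problem functions is implied by the one in \cite[\S4]{BCWW}.

\begin{assumption}\label{ass.global}
There is a convex set $\Omega$ containing all $x^k$ and $x^k+d^k$ on which $\underline f\le f\le\overline f$ and $\|\nabla f\|\le G$. Moreover, for some $L>0$, the maps $\nabla f$ and $A(\cdot)^T\lambda$, $\lambda\in\Lambda$, are $L$-Lipschitz on $\Omega$.
\end{assumption}

Let $\Dcal:=\{k:\rho_k<\rho_{k-1}\}$. As in \cite{BCWW}, we follow the shifted penalty values
\[
\varphi_k:=\rho_k(f(x^k)-\underline f)+v(x^k)\ge0.
\]

\begin{lemma}\label{lem.descent}
Suppose Assumption~\ref{ass.global} holds. Let $\underline\alpha:=\min\{1,\gamma(1-\theta_\alpha)\underline\mu/(2L)\}$, $\kappa_2:=\theta_\alpha\underline\alpha$, and $\kappa_3:=\beta_\phi\kappa_1$. Then, for all $k$, we have $\alpha_k\ge\underline\alpha$ and
\begin{gather}
\Delta l_k\ge\tfrac12\underline\mu\|d^k\|^2,\qquad\Delta l_k\ge\kappa_3\min\{\rho_kr_k,1\}^2-\omega_k,\label{eq.dl}\\
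\phi(x^{k+1},\rho_k)\le\phi(x^k,\rho_k)-\kappa_2\Delta l_k.\label{eq.descent}
\end{gather}
Moreover, $\{\varphi_k\}$ is nonincreasing, $d^k\to0$, and $\rho_kr_k\to0$.
\end{lemma}
\begin{proof}
Since $\Delta l=\Delta J+\frac12\ip{d}{H_\rho d}$ for $d\in X$, the bounds \eqref{eq.dl} follow from Assumption~\ref{ass.qp}, \eqref{Rphi}, and Lemma~\ref{lem.r}(iii). For $\alpha\in[0,1]$, the Lipschitz conditions and the convexity of $l$ give
\[
\phi(x^k+\alpha d^k,\rho_k)-\phi(x^k,\rho_k)\le-\alpha\Delta l_k+L\alpha^2\|d^k\|^2\le-\alpha(1-2L\alpha/\underline\mu)\Delta l_k.
\]
Hence $\alpha_k\ge\underline\alpha$, and \eqref{eq.descent} holds. As $\rho_{k+1}\le\rho_k$, it follows that $\varphi_{k+1}\le\varphi_k-\kappa_2\Delta l_k$. Thus $\Delta l_k\to0$, and the two limits follow from \eqref{eq.dl}.
\end{proof}

Next, we show that the error bound rules out nearby infeasible points that are almost stationary for $v$. The argument is the standard one for sharp weakly convex functions \cite{DDMP}.

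\begin{lemma}\label{lem.eb}
Suppose the error bound holds at $x^*$ with constant $\kappa$. Then, for all infeasible $x$ sufficiently close to $x^*$ and all $\lambda\in\Lambda$ with $\chi(x,\lambda)\le v(x)/2$, one has $\|A(x)^T\lambda\|\ge1/(4\kappa)$.
\end{lemma}
\begin{proof}
Let $\bar x$ be a feasible point nearest to $x$, so that $\|\bar x-x\|\le\kappa v(x)$. Since $c$ is continuously differentiable and $\Lambda$ is bounded, for $x$ close enough to $x^*$ we have
\[
0\ge\ip{\lambda}{c(\bar x)}\ge\ip{\lambda}{c(x)}-\Big(\|A(x)^T\lambda\|+\frac1{4\kappa}\Big)\|\bar x-x\|\ge\Big(\frac14-\kappa\|A(x)^T\lambda\|\Big)v(x).\qedhere
\]
\end{proof}

We can now prove the first convergence theorem.

\begin{theorem}\label{thm.global}
Under Assumption~\ref{ass.global}, exactly one of the following occurs.
\begin{enumerate}
\item[(i)] $\rho_k$ is eventually constant, $v(x^k)\to0$, $r_k\to0$, the multiplier estimates $\lambda^k/\rho_k$ are bounded, and every limit point of $\{x^k\}$ is a KKT point.
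\item[(ii)] $\rho_k\to0$, $v(x^k)$ has a positive limit, and every limit point of $\{x^k\}$ is infeasible stationary.
\item[(iii)] $\rho_k\to0$, $v(x^k)\to0$, and every limit point of $\{x^k\}_{k\in\Dcal}$ is an asymptotic KKT point at which the error bound fails.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem.r}(i) and \ref{lem.descent} give
\begin{equation}\label{eq.limits}
\rho_k\nabla f(x^k)+A(x^k)^T\lambda^k\to0\qquad\text{and}\qquad\chi(x^k,\lambda^k)\to0.
\end{equation}
If $\Dcal$ is finite, then $r_k\to0$, and $v(x^k)\to0$ because $\hat v(x^k)<r_k$. Since $\Lambda$ is compact, \eqref{eq.limits} yields (i).

If $\Dcal$ is infinite, then $\rho_k\to0$, so $v(x^k)$ converges to $\lim\varphi_k$. If this limit is positive, then \eqref{eq.limits} yields (ii). Suppose it is zero. For each $k\in\Dcal$, take an estimate that triggers a reduction in iteration $k$. By Lemma~\ref{lem.r}(i), it satisfies
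\begin{equation}\label{eq.trigger}
0<r\le\hat v(x^k),\qquad\|A(x^k)^T\lambda\|\le(G+1)\rho,\qquad\chi(x^k,\lambda)\le\rho^2\hat v(x^k)^2,
\end{equation}
where $\rho\le\rho_{k-1}\to0$. Let $x^*$ be a limit point of $\{x^k\}_{k\in\Dcal}$. The first relation and Lemma~\ref{lem.r}(ii) show that $x^*$ is an asymptotic KKT point. The other two and Lemma~\ref{lem.eb} show that the error bound fails at $x^*$.
\end{proof}

In particular, if the constraints are linear and feasible and the iterates are bounded, then outcome (i) occurs. This is false for the original strategy, which we recall in the case $\bar m=0$. It uses constants $\beta_v,\beta_l\in(0,1)$, a dual value $D_0$ for the subproblem with $\rho=0$, and the tests
\begin{gather}
\Delta l(d,0)+\omega\ge\beta_v(v+\omega-(D_0)_+),\tag{Rv}\label{Rv}\\
\textstyle\sum_i(1-\lambda_i)(c_i+\ip{\nabla c_i}{d})_+\le(1-\beta_v)^2(v+\omega).\tag{Rc}\label{Rc}
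\end{gather}
When \eqref{Rphi} and \eqref{Rc} hold, the solve ends if \eqref{Rv} holds, and $\rho$ is multiplied by $\theta_\rho$ otherwise. After the solve, $\rho$ is left unchanged if $\Delta l(d,\rho)+\omega\ge\beta_l(\Delta l(d,0)+\omega)$.

\begin{proposition}\label{prop.fail}
Consider minimizing $\frac12x_2^2$ over $\R^2$ subject to $x_1\le0$ and $-x_1\le0$. For any values of its scalar parameters, the algorithm of \cite{BCWW} has a run that satisfies the assumptions of that paper and converges to a point that is not a KKT point.
\end{proposition}
\begin{proof}
Let $C:=(2+\omega_0)/(1-\beta_\phi)$ and $x^0:=(0,M)$ with $M>\sqrt{C\omega_0}/(1-\sqrt{\theta_\omega})$. Take $H_\rho=I$ and $X=(\omega_0+\rho_{-1}M)\bB$. At a point $(0,x_2)$ with $0<x_2\le M$, put $q:=\rho x_2$. The subproblem has solution $(0,-q)$. The pair $\lambda=(1,1)$, $u=0$ is dual optimal for every $\rho\ge0$, with $E=q^2/2$ and $D_0=0$. Let the solver always return these exact solutions, except that its first primal estimate for each $\rho$ with $q^2\ge C\omega$ is $d=(\omega,-q)$.

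This inexact estimate has $\Delta J=(q^2-\omega^2)/2-\omega\ge0$. It satisfies \eqref{Rphi} because $(1-\beta_\phi)q^2\ge\omega^2+2\omega$, and it satisfies \eqref{Rc} because $\lambda=(1,1)$. It violates \eqref{Rv} because $\Delta l(d,0)+\omega=0$. Hence $\rho$ is reduced until $q^2<C\omega$, at which point the exact solution passes all tests. Therefore every $d^k$ equals $(0,-q)$ for some $0<q<\sqrt{C\omega_k}$. Since $\sum_k\sqrt{C\omega_k}<M$, the iterates converge to $(0,x_2^*)$ with $x_2^*>0$, which is not a KKT point. The iterates and estimates are bounded, the dual estimates are constant, and the constraint gradients are nonzero, so the assumptions of \cite{BCWW} hold.
\end{proof}

Like its counterpart in \cite{BCWW}, outcome (iii) concerns only the subsequence $\Dcal$. The following \L ojasiewicz inequality lets us treat all limit points, and it will also determine the complexity. An exponent condition of this type is used for stochastic problems in \cite{LMX}.

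\begin{assumption}\label{ass.loj}
There are $p\in[0,1]$, $\sigma>0$, and $R_v>0$ such that each ball $x^k+R_v\bB$ lies in $\Omega$, and every infeasible $z$ in such a ball satisfies
\begin{equation}\label{eq.loj}
\dist(0,\partial v(z))\ge\sigma\hat v(z)^p.
\end{equation}
\end{assumption}

By Lemma~\ref{lem.eb}, the error bound implies \eqref{eq.loj} locally with $p=0$. If $c$ is analytic or semialgebraic, then $v$ is continuous and subanalytic, so \eqref{eq.loj} holds near each feasible point for some $p<1$ \cite[Theorem~3.1]{BDL}. For such $c$, suppose that the gradients are locally Lipschitz, $\{x^k\}$ is bounded, and $v(x^k)\to0$. Covering the set of limit points by finitely many of these neighborhoods shows that Assumption~\ref{ass.loj} holds with $p<1$ and $\Omega$ a large ball, once finitely many iterations are discarded. No constraint qualification is involved.

The next lemma passes from an estimate to an exact subgradient at a nearby point, in the manner of Ekeland's principle \cite{Eke}.

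\begin{lemma}\label{lem.near}
Suppose Assumptions~\ref{ass.global} and \ref{ass.loj} hold. Let $\kappa_4:=G+L+3$ and $\kappa_5:=\min\{R_v,(2\kappa_4)^{-1/2},\sigma/(2\kappa_4)\}$, and consider any estimate at an iterate $x$.
\begin{enumerate}
\item[(i)] If $r\le1$ and $\rho\le R_v$, then there are $z$ and $\zeta\in\partial v(z)$ with
\[
\|z-x\|\le\rho r,\qquad\|\rho\nabla f(x)+\zeta\|\le(L+3)\rho r,\qquad v(z)\ge v(x)-\kappa_4\rho^2r.
\]
\item[(ii)] If the estimate triggers a reduction, then $\rho\ge\kappa_5\hat v(x)^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\zeta^0:=A(x)^T\lambda$, so that $\|\zeta^0\|\le(G+1)\rho$ when $r\le1$. For all $z\in\Omega$,
\begin{equation}\label{eq.weak}
v(z)\ge\ip{\lambda}{c(z)}\ge v(x)-\chi(x,\lambda)+\ip{\zeta^0}{z-x}-\tfrac L2\|z-x\|^2.
\end{equation}
For (i), let $z$ minimize $v(z)-\ip{\zeta^0}{z-x}+(1+\frac L2)\|z-x\|^2$ over $x+\rho r\bB$. The minimum is at most $v(x)$, so \eqref{eq.weak} gives $\|z-x\|^2\le\chi(x,\lambda)<\rho^2r^2$. Thus $z$ is an interior minimizer, and $\zeta:=\zeta^0-(L+2)(z-x)$ belongs to $\partial v(z)$. The second bound follows from Lemma~\ref{lem.r}(i), and the third from \eqref{eq.weak}.

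For (ii), suppose that $r\le\hat v(x)$ and $\rho<\kappa_5\hat v(x)^p$. Part (i) gives $v(z)\ge\hat v(x)/2>0$ and $\|\zeta\|\le\kappa_4\rho<\sigma\hat v(x)^p/2$. This contradicts \eqref{eq.loj}.
\end{proof}

\begin{theorem}\label{thm.all}
Suppose Assumptions~\ref{ass.global} and \ref{ass.loj} hold with $p<1$. Then $v(x^k)\to0$, and every limit point $x^*$ of $\{x^k\}$ is an asymptotic KKT point. If the error bound holds at $x^*$, then $x^*$ is a KKT point.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm.global}, we may assume that $\rho_k\to0$. For $k\in\Dcal$, the last reduction in iteration $k$ occurs at the value $\rho_k/\theta_\rho$. Hence Lemma~\ref{lem.near}(ii) and Theorem~\ref{thm.finite} give
\[
\kappa_5\hat v(x^k)^p\le\rho_k/\theta_\rho\quad\text{and}\quad\sqrt{\omega_k}\le\hat v(x^k)\rho_k/\theta_\rho\qquad\text{for all }k\in\Dcal.
\]
The first inequality forces $p>0$ and outcome (iii). It also gives $\sum_{k\in\Dcal}v(x^k)/\rho_k<\infty$, because $1/p>1$ and $\rho_k$ decreases geometrically along $\Dcal$. The second gives $\omega_k/\rho_k^2\to0$ along $\Dcal$, and hence along the whole sequence, since this ratio decreases when $k\notin\Dcal$.

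Let $P_k:=f(x^k)+v(x^k)/\rho_k\ge\underline f$. By \eqref{eq.descent}, the quantity $P_{k+1}-P_k+\kappa_2\Delta l_k/\rho_k$ is at most $v(x^{k+1})/\rho_{k+1}$ if $k+1\in\Dcal$, and at most zero otherwise. Therefore
\begin{equation}\label{eq.sum}
\sum_k\Delta l_k/\rho_k<\infty.
\end{equation}

We claim that there are estimates, taken from iterations $k_j\to\infty$ with $x^{k_j}\to x^*$, whose residuals $r$ tend to zero. If not, there are $\eta\in(0,1)$ and $k_0$ such that $r\ge\eta$ for every estimate in the iterations $\Kcal:=\{k\ge k_0:\|x^k-x^*\|\le2\eta\}$. Since $v(x^k)\to0$, the set $\Kcal\cap\Dcal$ is finite. As $\Dcal$ is infinite, the iterates travel infinitely often from $x^*+\eta\bB$ to the outside of $x^*+2\eta\bB$, so $\sum_{k\in\Kcal}\|d^k\|=\infty$. For large $k\in\Kcal$, however, \eqref{eq.dl} gives both $\Delta l_k\ge\frac12\kappa_3\eta^2\rho_k^2$ and $\Delta l_k\ge\frac12\underline\mu\|d^k\|^2$. Their geometric mean is $\Delta l_k\ge\frac12\eta(\kappa_3\underline\mu)^{1/2}\rho_k\|d^k\|$, which contradicts \eqref{eq.sum}. This proves the claim. By Lemma~\ref{lem.r}(ii), $x^*$ is an asymptotic KKT point.

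Now let the error bound hold at $x^*$, and let $\tilde\rho_j\to0$ be the penalty parameters of these estimates. Lemma~\ref{lem.near}(i) provides $z^j\to x^*$ and $\zeta^j\in\partial v(z^j)$ with $\zeta^j/\tilde\rho_j\to-\nabla f(x^*)$. In particular $\zeta^j\to0$, so $z^j$ is feasible for large $j$ by Lemma~\ref{lem.eb}. Fix a large $j$ and $d\in\R^n$, and let $z(t)$ be a feasible point nearest to $z^j+td$. As $t\downarrow0$, the error bound and the convexity of $l$ give
\[
\|z(t)-z^j-td\|\le\kappa v(z^j+td)\le\kappa t\,l(d,0;z^j)+o(t).
\]
Also, $0=v(z(t))\ge\ip{\zeta^j}{z(t)-z^j}-o(t)$. Together these give $\ip{\zeta^j}{d}\le\kappa\|\zeta^j\|\,l(d,0;z^j)$. Dividing by $\tilde\rho_j$ and letting $j\to\infty$, we obtain
\[
\ip{\nabla f(x^*)}{d}+\kappa\|\nabla f(x^*)\|\,l(d,0;x^*)\ge0\qquad\text{for all }d\in\R^n.
\]
This convex function of $d$ is minimized at zero. Hence $-\nabla f(x^*)\in\kappa\|\nabla f(x^*)\|\,\partial v(x^*)$, and $x^*$ is a KKT point.
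\end{proof}

\section{Worst-Case Complexity}\label{sec.complexity}

In this section, we count evaluations of $f$, $c$, and their derivatives. By Lemma~\ref{lem.descent}, an iteration of Algorithm~\ref{alg} uses one derivative evaluation and at most $1+\log\underline\alpha/\log\gamma$ trial points, so it suffices to count iterations.

\subsection{Upper bounds}

Here the constants in $O(\cdot)$ depend only on the parameters of the algorithm, $R$, $v(x^0)$, and the constants in the assumptions invoked. The key point is that a large violation forces a large residual, and hence fast progress.

\begin{lemma}\label{lem.count}
Suppose Assumption~\ref{ass.global} holds, and let $\epsilon\in(0,1)$ and $\underline\rho\in(0,1]$. If $r_k>\epsilon$ and $\rho_k\ge\underline\rho$ for all $k<K$, then $K=O(\underline\rho^{-1}\epsilon^{-2}+\underline\rho^{-2}\epsilon^{-1})$.
\end{lemma}
\begin{proof}
After the first $O(1+\log(1/(\underline\rho\epsilon)))$ iterations, we have $\omega_k\le\frac12\kappa_3\underline\rho^2\epsilon^2$. We count the remaining $k<K$. Let $\vartheta(t):=\median\{\epsilon,t,1\}$, which is nondecreasing. Since $r_k>\max\{\epsilon,\hat v(x^k)\}=\vartheta(v(x^k))$, inequality \eqref{eq.dl} gives $\Delta l_k\ge\frac12\kappa_3\rho_k^2\vartheta(v(x^k))^2$.

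Consider the consecutive iterations in which $\rho_k$ takes a given value $\rho$, and put $t_k:=\phi(x^k,\rho)-\rho\overline f$. Then $-\rho(\overline f-\underline f)\le t_k\le v(x^k)\le\varphi_0$. By \eqref{eq.descent}, each of these iterations satisfies
\[
\int_{t_{k+1}}^{t_k}\frac{dt}{\vartheta(t)^2}\ge\frac{t_k-t_{k+1}}{\vartheta(v(x^k))^2}\ge\tfrac12\kappa_2\kappa_3\rho^2.
\]
The intervals of integration do not overlap, and
\[
\int_{-\rho(\overline f-\underline f)}^{\varphi_0}\frac{dt}{\vartheta(t)^2}\le\frac{\rho(\overline f-\underline f)}{\epsilon^2}+\frac2\epsilon+\varphi_0.
\]
So there are $O(\rho^{-1}\epsilon^{-2}+\rho^{-2}\epsilon^{-1})$ such iterations. Summing over the values $\rho=\theta_\rho^i\rho_{-1}\ge\underline\rho$ completes the proof.
\end{proof}

\begin{theorem}\label{thm.upper}
Suppose Assumption~\ref{ass.global} holds, and let $\epsilon\in(0,1)$.
\begin{enumerate}
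\item[(i)] Within $O(\epsilon^{-3})$ iterations, Algorithm~\ref{alg} produces an $\epsilon$-KKT point or an $\epsilon$-infeasible stationary point.
\item[(ii)] If Assumption~\ref{ass.loj} also holds, it produces an $\epsilon$-KKT point within $O(\epsilon^{-2-p})$ iterations.
\end{enumerate}
In both cases, an estimate of the QP solver supplies the multipliers required by Definition~\ref{def.kkt}.
\end{theorem}
\begin{proof}
In view of Lemma~\ref{lem.r}(ii), suppose that no estimate in the iterations $k<K$ has $\max\{r,v(x^k)\}\le\epsilon$. Since $r_k>\hat v(x^k)$, it follows that $r_k>\epsilon$ for all $k<K$. Since reductions require $r\le\hat v(x^k)$, every reduction in these iterations occurs at a point with $v(x^k)>\epsilon$.

For (i), if one of these reductions has $\rho\le\epsilon/(G+1)$, then its iterate is $\epsilon$-infeasible stationary by \eqref{eq.trigger}. Otherwise, Lemma~\ref{lem.count} applies with $\underline\rho=\min\{\rho_{-1},\theta_\rho/(G+1)\}\epsilon$ and gives $K=O(\epsilon^{-3})$.

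For (ii), Lemma~\ref{lem.near}(ii) allows us to take $\underline\rho=\min\{\rho_{-1},\theta_\rho\kappa_5\}\epsilon^p$. This gives $K=O(\epsilon^{-2-p}+\epsilon^{-1-2p})=O(\epsilon^{-2-p})$.
\end{proof}

\subsection{Lower bounds}

A \emph{deterministic method} generates query points $x^1,x^2,\dots$, each determined by the answers that an oracle gave at the earlier ones. Its output counts as a query. The oracle may be any \emph{local} one, meaning that it gives the same answer at $x$ for two instances that coincide near $x$. For example, it may return the values of $f$ and $c$ and all their derivatives that exist.

We use the resisting oracle of Nemirovski and Yudin \cite{NY}, with a function that reveals its coordinates in a fixed order, as in Carmon, Duchi, Hinder, and Sidford \cite{CDHS}. The idea is to make the feasible set the graph of a function with curvature of order $\epsilon^{-p}$, and to multiply the equation of this graph by about $\epsilon^p$ to restore smoothness. Far from the graph, this equation is too flat to satisfy \eqref{eq.loj}. We therefore split the chain of coordinates into blocks so that the graph stays close to a second graph of bounded curvature. The second graph supplies two redundant constraints that enforce \eqref{eq.loj}.

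Call a function \emph{controlled} if its absolute value, the norm of its gradient, and the Lipschitz constant of its gradient are bounded by absolute constants. To verify this, it suffices to bound the function and its first two derivatives along unit-speed lines. We denote these derivatives by dots; for the functions below, the first is locally Lipschitz and the second exists almost everywhere. Define
\[
s(t):=\sin^2\big(\median\{0,|t|-1,\pi/2\}\big),\qquad S(t):=\operatorname{sign}(t)s(t),\qquad\Phi(t):=\tanh(t/3).
\]
Then $s=0$ on $[-1,1]$, $s=1$ outside $(-3,3)$, $(s')^2=4s(1-s)\le1$, $S'=|s'|$, and $s'$ is $2$-Lipschitz. Also, $|\Phi|\le1$, $\Phi'>0$, and $\Phi'\ge1/8$ on $[-3,3]$.

A single block is a variant of the chain in \cite{CDHS}. Let $N=3N_0$ with $N_0$ a positive integer. For $(\xi,z)\in\R^N\times\R$, put $q_0:=3$ and $q_i:=\sqrt N\xi_i$, and let
\[
F(\xi,z):=-\frac1N\sum_{i=1}^N\big[4S(q_i)+s(q_{i-1})\Phi(q_i)\big]-s\Big(\frac3N\sum_{i=1}^Ns(q_i)\Big)\Phi(z).
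\]

\begin{lemma}\label{lem.block}
The function $F$ has the following properties.
\begin{enumerate}
\item[(i)] $F$ is controlled, $|F|\le6$, and $F(0,0)=0$.
\item[(ii)] $\partial_zF\le0$ everywhere. If $|z|\le3$, then $\partial_zF\le-1/8$ or $\|\nabla_\xi F\|\ge1/(8\sqrt N)$.
\item[(iii)] If $i\le N_0$ and $\xi_i=\dots=\xi_N=0$, then near $(\xi,z)$ the function $F$ depends only on $\xi_1,\dots,\xi_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along a unit-speed line, $\sum_i\dot q_i^2\le N$ and $\sum_i|\dot q_i|\le N$. Hence the two averages in the definition of $F$ are controlled, and so is $F$ by the chain and product rules. The rest of (i) is immediate.

For (ii), the sign of $\partial_zF$ is clear. When $-\sqrt NF$ is differentiated with respect to $\xi_i$, the term $4S(q_i)$ contributes $4|s'(q_i)|$, while the terms containing $s(q_i)$ contribute at least $-|s'(q_i)|-3|s'(q_i)|$. Therefore
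\[
\partial_{\xi_i}F\le-s(q_{i-1})\Phi'(q_i)/\sqrt N.
\]
If some $|q_i|<3$, the first such $i$ gives $\partial_{\xi_i}F\le-1/(8\sqrt N)$. Otherwise, $\partial_zF=-s(3)\Phi'(z)\le-1/8$.

For (iii), near the given point $s(q_j)=S(q_j)=0$ for all $j\ge i$. The summands with index greater than $i$ vanish. So does the last term of $F$, because $3(i-1)/N<1$.
\end{proof}

We now join $B$ blocks. For $\xi=(\xi^1,\dots,\xi^B)\in(\R^N)^B$ and $z\in\R^B$, put $s_b:=s(z_b)$, $\pi_b:=\prod_{i<b}s_i$, and $W_b:=(1-s_b)\pi_b$. Define
\[
U(\xi,z):=\sum_{b=1}^BW_bF(\xi^b,z_b)\qquad\text{and}\qquad V(z):=-25\sum_{b=1}^BS(z_b).
\]
Arrange the coordinates in $T:=B(N_0+1)$ ordered \emph{groups} by listing, for $b=1,\dots,B$ in turn,
\[
\{\xi^b_1\},\ \dots,\ \{\xi^b_{N_0}\},\ \{\xi^b_{N_0+1},\dots,\xi^b_N,z_b\}.
\]

\begin{lemma}\label{lem.chain}
The functions $U$ and $V$ have the following properties.
\begin{enumerate}
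\item[(i)] $U$ is controlled and $|U|\le6$.
\item[(ii)] If $z_B=0$ and $\tau\in[\frac12,2]$, then $\|\nabla_z(V+\tau U)\|\ge1/64$ or $\|\nabla_\xi(V+\tau U)\|\ge1/(64\sqrt N)$.
\item[(iii)] Near a point at which the coordinates in groups $j,\dots,T$ vanish, $U$ and $V$ depend only on the coordinates in groups $1,\dots,j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i<j$, let $\pi_{ij}:=\prod_{b<j,\,b\ne i}s_b$. Consider independent trials with success probabilities $s_1,\dots,s_B$. Then $W_i$ is the probability that the first failure occurs at $i$, and $(1-s_i)(1-s_j)\pi_{ij}$ is the probability that the first two failures occur at $i$ and $j$. Hence
\begin{equation}\label{eq.prob}
\sum_i(1-s_i)\pi_i\le1\qquad\text{and}\qquad\sum_{i<j}(1-s_i)(1-s_j)\pi_{ij}\le1.
\end{equation}
Each $W_b$ is affine in each $s_i$. The derivative $\partial W_b/\partial s_i$ is zero for $b<i$ and equals $-\pi_i$ for $b=i$. For $b>i$, these derivatives are nonnegative and sum to at most $\pi_i$. The same reasoning applies to the mixed derivatives, so
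\begin{equation}\label{eq.dW}
\sum_b\Big|\frac{\partial W_b}{\partial s_i}\Big|\le2\pi_i\qquad\text{and}\qquad\sum_b\Big|\frac{\partial^2W_b}{\partial s_i\partial s_j}\Big|\le2\pi_{ij}.
\end{equation}
Along a unit-speed line, $|\dot s_i|\le2\sqrt{1-s_i}\,|\dot z_i|$ and $|\ddot s_i|\le2\dot z_i^2$. Using $\pi_i,\pi_{ij}\le1$, \eqref{eq.dW}, the Cauchy--Schwarz inequality, and \eqref{eq.prob}, we get
\begin{align*}
\sum_b|\dot W_b|&\le4\sum_i\sqrt{(1-s_i)\pi_i}\,|\dot z_i|\le4,\\
\sum_b|\ddot W_b|&\le4\sum_i\dot z_i^2+16\sum_{i<j}\sqrt{(1-s_i)(1-s_j)\pi_{ij}}\,|\dot z_i\dot z_j|\le20.
\end{align*}
Since also $\sum_bW_b\le1$, part (i) follows from the product rule and Lemma~\ref{lem.block}(i).

For (ii), \eqref{eq.dW} and $|F|\le6$ give, for every $b$,
\begin{equation}\label{eq.dz}
\begin{aligned}
\partial_{z_b}(V+\tau U)&\le(12\tau-25)|s'(z_b)|+\tau W_b\partial_zF(\xi^b,z_b)\\
&\le-|s'(z_b)|+\tau W_b\partial_zF(\xi^b,z_b),
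\end{aligned}
\end{equation}
and both terms in the last line are nonpositive. Let $b$ be the first index with $s_b\le1/2$, which exists because $z_B=0$. For $i<b$, we have $s'(z_i)^2\ge2(1-s_i)$. If $\sum_{i<b}(1-s_i)\ge1/2$, then \eqref{eq.dz} gives $\|\nabla_z(V+\tau U)\|\ge1$. Otherwise, $\pi_b\ge1-\sum_{i<b}(1-s_i)\ge1/2$, and so $\tau W_b\ge1/8$. Since $|z_b|\le3$ and $\nabla_{\xi^b}(V+\tau U)=\tau W_b\nabla_\xi F(\xi^b,z_b)$, the claim follows from \eqref{eq.dz} and Lemma~\ref{lem.block}(ii).

For (iii), let group $j$ belong to block $b$. Then $z_b=\dots=z_B=0$ at the given point. Nearby, $V$ and $W_1,\dots,W_b$ depend only on $z_1,\dots,z_{b-1}$, and the later weights vanish. This suffices if $j$ is the last group of its block. Otherwise, apply Lemma~\ref{lem.block}(iii) to $F(\xi^b,z_b)$.
\end{proof}

\begin{theorem}\label{thm.lower}
There is an absolute constant $M$ with the following property. For every $p\in[0,1]$ and $\epsilon\in(0,2^{-16}]$, there is a dimension $n$ such that, for every deterministic method, some instance of \eqref{nlp} on $\R^n$ with three constraints satisfies the following.
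\begin{enumerate}
\item[(i)] The origin is feasible, and the bounds in Assumption~\ref{ass.global} hold on $\Omega=\R^n$ with $\overline f-\underline f$, $G$, and $L$ at most $M$.
\item[(ii)] Inequality \eqref{eq.loj} holds at every infeasible point, with exponent $p$ and $\sigma=1/42$.
\item[(iii)] There is no $\epsilon$-infeasible stationary point.
\item[(iv)] No query $x^j$ with $j\le2^{-19}\epsilon^{-2-p}$ is an $\epsilon$-KKT point.
\end{enumerate}
\end{theorem}
\begin{proof}
Set
\[
\nu:=(4\epsilon)^p,\qquad B:=\lfloor\nu/\epsilon\rfloor,\qquad a:=1/B,\qquad N_0:=\Big\lfloor\frac{a}{\nu(256\epsilon)^2}\Big\rfloor.
\]
Then $4\epsilon\le\nu\le1$, $\epsilon\le a\nu\le2\epsilon$, and $(256\epsilon)^2\le\epsilon\le a\le1/4$. In particular, $N_0\ge1$ and
\begin{equation}\label{eq.T}
T\ge BN_0\ge2^{-17}\nu^{-1}\epsilon^{-2}\ge2^{-19}\epsilon^{-2-p}.
\end{equation}
Define
\[
h_1(\xi,z):=aV(z/\sqrt a)\qquad\text{and}\qquad h_2(\xi,z):=aU(\xi/\sqrt{a\nu},z/\sqrt a).
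\]
Since $aB=1$, we have $|h_1|\le25$ and $\|\nabla h_1\|\le25$, and $\nabla h_1$ is $50$-Lipschitz. By Lemma~\ref{lem.chain}(i), $|h_2|\le6a$ and $\nu h_2$ is controlled. By Lemma~\ref{lem.chain}(ii), whenever $z_B=0$ and $\tau\in[\frac12,2]$,
\begin{equation}\label{eq.big}
\|\nabla(h_1+\tau h_2)\|\ge\frac1{64}\min\Big\{\sqrt a,\sqrt{\frac{a}{3\nu N_0}}\Big\}\ge\frac{4\epsilon}{\sqrt3}>2\epsilon.
\end{equation}

Let $n:=B(N+1)+T+1$ and write $x=(\tilde x,t)\in\R^{n-1}\times\R$. Substitute $(\xi,z)=Q^T\tilde x$, where the matrix $Q$ has orthonormal columns and is chosen below. The substitution preserves all of the bounds above. Fix a smooth, compactly supported $f_0:\R\to\R$ with $f_0(t)=t$ on $[-32,32]$. The instance is
\[
\min\ f_0(t)\quad\text{s.t.}\quad\nu(h_1+h_2-t)=0,\quad h_1-t-15a\le0,\quad t-h_1-15a\le0.
\]
Part (i) holds for every $Q$, since $f_0$, $h_1$, and $\nu h_2$ are controlled and vanish at the origin.

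For (ii) and (iii), let $e:=|h_1+h_2-t|$. Because $|h_2|\le6a$, a point is feasible exactly when $e=0$, and $v\ge\nu e+(e-21a)_+$. Let $x$ be infeasible and $\lambda\in\Lambda$. Moving $t$ a distance $e$ reaches a feasible point, where $\ip{\lambda}{c}\le0$. As $c$ is affine in $t$, it follows that
\[
\|A(x)^T\lambda\|\ge\frac{v(x)-\chi(x,\lambda)}{e}.
\]
If $v>\epsilon$ and $\chi\le\epsilon^2$, the right side is at least $(1-\epsilon)\nu>\epsilon$, which proves (iii). If $\chi=0$, the right side is $v/e$. This is at least $1/2$ when $e\ge42a$. When $e<42a$,
\[
\frac ve\ge\max\Big\{\nu,\frac v{42a}\Big\}\ge\nu^{1-p}\Big(\frac v{42a}\Big)^p=\frac{\nu}{(a\nu)^p}\Big(\frac v{42}\Big)^p\ge\frac{v^p}{42}.
\]
This proves (ii).

For (iv), we first show that every $\epsilon$-KKT point has $z_B\ne0$. At such a point, $e\le\epsilon/\nu\le a$, so $|h_1-t|\le7a$. Hence $f_0'(t)=1$ and $c_2,c_3\le-8a$. The complementarity condition then gives $y_2+y_3\le\epsilon/(8a)\le1/8$. Put $\bar y:=\nu y_1+y_2-y_3$, so that
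\[
\nabla f+A^Ty=\big(\bar y\nabla h_1+\nu y_1\nabla h_2,\ 1-\bar y\big).
\]
The last component shows that $\bar y\ge1/2$. Thus $\tau:=\nu y_1/\bar y=1-(y_2-y_3)/\bar y$ lies in $[\frac34,\frac54]$, and the first component shows that $\|\nabla(h_1+\tau h_2)\|\le2\epsilon$. By \eqref{eq.big}, $z_B\ne0$.

It remains to choose $Q$. For $j=1,\dots,T$, after the method has selected $x^j$, choose the columns of $Q$ for group $j$ to be orthonormal and orthogonal to all earlier columns and to $\tilde x^1,\dots,\tilde x^j$. The choice of $n$ leaves room for this. However the later columns are chosen under this rule, the coordinates in groups $j,\dots,T$ vanish at $x^j$. By Lemma~\ref{lem.chain}(iii), the instance near $x^j$ is then determined by the columns already chosen, and so is the answer of the oracle. On the final instance, the method therefore makes exactly these $T$ queries, and all of them have $z_B=0$. Part (iv) follows from \eqref{eq.T}.
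\end{proof}

Combining Theorems~\ref{thm.upper} and \ref{thm.lower} gives the following corollary. The worst case in it is taken over all dimensions.

\begin{corollary}
As $\epsilon\downarrow0$, the smallest worst-case number of evaluations achievable by a deterministic method is as follows.
\begin{enumerate}
\item[(i)] It is $\Theta(\epsilon^{-3})$ for finding an $\epsilon$-KKT point or an $\epsilon$-infeasible stationary point of an instance with property (i) of Theorem~\ref{thm.lower}.
\item[(ii)] For each $p\in[0,1]$, it is $\Theta(\epsilon^{-2-p})$ for finding an $\epsilon$-KKT point of an instance with properties (i) and (ii) of that theorem.
\end{enumerate}
Algorithm~\ref{alg}, started at the origin with one fixed choice of parameters, attains all of these orders.
\end{corollary}

\section{Conclusion}\label{sec.conclusion}

In this paper, we have shown that one comparison inside the QP solver, between the unscaled residual and the constraint violation, suffices to control the penalty parameter of an inexact penalty-SQP method. The resulting convergence theorem strengthens that of \cite{BCWW} by replacing the MFCQ with the error bound and by providing stationarity information when even the error bound fails. The method also has the optimal evaluation complexity for every \L ojasiewicz exponent of the constraint violation.

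The bounds count evaluations, not the arithmetic work of the QP solver. The lower bounds concern deterministic methods, functions with Lipschitz gradients, and dimensions that grow with $1/\epsilon$. Unlike the strategy of \cite{BCWW}, ours does not require each step to predict progress toward feasibility, and we have not tested its numerical performance.

\begin{thebibliography}{99}\small
\bibitem{AHM} R.~Andreani, G.~Haeser, and J.~M. Mart\'inez, \emph{On sequential optimality conditions for smooth constrained optimization}, Optimization, 60 (2011).
\bibitem{AHPS} R.~Andreani, G.~Haeser, R.~W. Prado, and L.~D. Secchin, \emph{Primal-dual global convergence of an augmented Lagrangian method under the error bound condition}, Optimization Online, 2025; revised 2026.
\bibitem{AMRS} R.~Andreani, J.~M. Mart\'inez, A.~Ramos, and P.~J.~S. Silva, \emph{A cone-continuity constraint qualification and algorithmic consequences}, SIAM J. Optim., 26 (2016).
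\bibitem{BGMST} E.~G. Birgin, J.~L. Gardenghi, J.~M. Mart\'inez, S.~A. Santos, and Ph.~L. Toint, \emph{Evaluation complexity for nonlinear constrained optimization using unscaled KKT conditions and high-order models}, SIAM J. Optim., 26 (2016).
\bibitem{BDL} J.~Bolte, A.~Daniilidis, and A.~Lewis, \emph{The \L ojasiewicz inequality for nonsmooth subanalytic functions with applications to subgradient dynamical systems}, SIAM J. Optim., 17 (2007).
\bibitem{BCWW} J.~V. Burke, F.~E. Curtis, H.~Wang, and J.~Wang, \emph{Inexact sequential quadratic optimization with penalty parameter updates within the QP solve: Extended version}, arXiv:1803.09224.
\bibitem{CDHS} Y.~Carmon, J.~C. Duchi, O.~Hinder, and A.~Sidford, \emph{Lower bounds for finding stationary points I}, Math. Program., 184 (2020).
\bibitem{CGT11} C.~Cartis, N.~I.~M. Gould, and Ph.~L. Toint, \emph{On the evaluation complexity of composite function minimization with applications to nonconvex nonlinear programming}, SIAM J. Optim., 21 (2011).
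\bibitem{CGT14} C.~Cartis, N.~I.~M. Gould, and Ph.~L. Toint, \emph{On the complexity of finding first-order critical points in constrained nonlinear optimization}, Math. Program., 144 (2014); corrigendum, 161 (2017).
\bibitem{DDMP} D.~Davis, D.~Drusvyatskiy, K.~J. MacPhee, and C.~Paquette, \emph{Subgradient methods for sharp weakly convex functions}, J. Optim. Theory Appl., 179 (2018).
\bibitem{DGO} Y.~Diouane, M.~Gollier, and D.~Orban, \emph{Nonsmooth exact penalty methods for equality-constrained optimization: Complexity and implementation}, arXiv:2410.02188.
\bibitem{Eke} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl., 47 (1974).
\bibitem{FKLS} F.~Facchinei, V.~Kungurtsev, L.~Lampariello, and G.~Scutari, \emph{Ghost penalties in nonconvex constrained optimization: Diminishing stepsizes and iteration complexity}, Math. Oper. Res., 46 (2021).
\bibitem{GG} F.~Goyens and G.~N. Grapiglia, \emph{Complexity of quadratic penalty methods with adaptive accuracy under a PL condition for the constraints}, arXiv:2601.02134.
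\bibitem{Hof} A.~J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards, 49 (1952).
\bibitem{KK} C.~Kanzow and J.~Kr\"uger, \emph{Convergence of the safeguarded augmented Lagrangian method under the Polyak--\L ojasiewicz constraint qualification for constrained composite optimization}, arXiv:2606.25567.
\bibitem{LMX} Z.~Lu, S.~Mei, and Y.~Xiao, \emph{Variance-reduced first-order methods for deterministically constrained stochastic nonconvex optimization with strong convergence guarantees}, preprint, 2024.
\bibitem{NY} A.~S. Nemirovski and D.~B. Yudin, \emph{Problem Complexity and Method Efficiency in Optimization}, Wiley, 1983.
\bibitem{Rob} S.~M. Robinson, \emph{Stability theory for systems of inequalities, Part II: Differentiable nonlinear systems}, SIAM J. Numer. Anal., 13 (1976).
\bibitem{Yuan} Y.~Yuan, \emph{On the convergence of a new trust region algorithm}, Numer. Math., 70 (1995).
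\bibitem{ZLLX} S.~Zuo, Q.~Lin, W.~Liu, and Y.~Xu, \emph{First-order smoothed exact-penalty methods for equality-constrained regularized nonconvex optimization}, arXiv:2611.19887.
\end{thebibliography}

\end{document}
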